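\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The packing-covering problem near the ball]
{The three-dimensional packing-covering problem near the Euclidean ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, among origin-symmetric convex bodies in $\R^3$, ellipsoids are strict local maximizers of Rogers' simultaneous packing and covering constants, and that near an ellipsoid both constants decrease linearly with the Banach-Mazur distance.
\end{abstract}

\maketitle

\section{Introduction}

In 1950, Rogers \cite{R} asked how much a packing of translates of a convex body has to be inflated to become a covering. For an origin-symmetric convex body $K\subset\R^n$, let $\gamma(K)$ be the infimum of the numbers $r$ for which there is a set $X\subset \R^n$ such that $K+X$ is a packing and $rK+X=\R^n$. Define $\gamma^*(K)$ in the same way, with $X$ required to be a lattice. Both constants are invariant under linear transformations, and $\gamma(K)\le\gamma^*(K)$.

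For the Euclidean unit ball $B=B^3_2$, B\"or\"oczky \cite{B} proved that
\begin{equation}\label{ball}
\gamma(B)=\gamma^*(B)=\sqrt{5/3}=1.2909\dots,
\end{equation}
the optimal arrangement being the body-centered cubic lattice. The largest value of these constants in $\R^3$ is not known, and the ball is the natural candidate.

\begin{problem}
Is it true that $\gamma^*(K)\le\sqrt{5/3}$ for every origin-symmetric convex body $K\subset\R^3$, with equality only for ellipsoids?
\end{problem}

We believe that the conjecture that the answer is affirmative is due to Zong; see \cite{Z1}, \cite{Z2} for the background. The best published general bound known to us is his estimate $\gamma^*(K)\le 7/4$ \cite{Z2}. Exact values are rare; for the octahedron, $\gamma^*=7/6$ \cite{LZ}.

We answer the question for all bodies near the ball, with no smoothness assumptions. Let $d(K,B)$ be the Banach-Mazur distance, i.e., the least $d\ge1$ such that $B\subset TK\subset dB$ for some $T\in GL(3)$.

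\begin{theorem}
There are absolute constants $\delta,c>0$ such that every origin-symmetric convex body $K\subset\R^3$ with $d=d(K,B)\le1+\delta$ satisfies
\[
\frac1d\sqrt{\frac53}\le\gamma(K)\le\gamma^*(K)\le\bigl(1-c(d-1)\bigr)\sqrt{\frac53}.
\]
In particular, $\gamma^*(K)<\sqrt{5/3}$ unless $K$ is an ellipsoid.
\end{theorem}

The first inequality is elementary and shows that the order $d-1$ in the last one is sharp. We also determine $\gamma^*(K)$ up to an error $O((d-1)^{3/2})$; see Proposition \ref{formula}. The Problem remains open for bodies far from the ball.

In the plane, the corresponding question has a negative answer: the disc has $\gamma^*=2/\sqrt3$, while the maximum is $2(2-\sqrt2)$ and is attained only by affinely regular octagons \cite{Z3}.

The closest earlier results are due to Kallus, who proved that the three-dimensional ball is locally the worst symmetric body for lattice packing \cite{K1} and for lattice covering \cite{K2}. We follow his strategy of deforming the optimal lattice of the ball and averaging over its rotations. His theorems do not imply ours, since here a single lattice has to pack and to cover. The analysis is also different. He compares an average over finitely many directions with the volume of the body and obtains a gain measured in $L^1$. We compare two finite averages with each other, and the presence of point masses of both signs yields a gain in the uniform norm (Proposition \ref{oneside}).

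\section{Nearly Euclidean norms}

From now on, $K$ is an origin-symmetric convex body in $\R^3$, $\|\cdot\|_K$ is its norm, and $\rho_K(x)=1/\|x\|_K$, $x\in S^2$, is its radial function. We write $\hat x=x/|x|$ for $x\ne0$. Assume that
\begin{equation}\label{near}
(1-\eps)B\subset K\subset(1+\eps)B
\end{equation}
with a small $\eps>0$, and put $u=\rho_K-1$. Thus $u$ is even and $|u|\le\eps$.

Convexity forces $u$ to have slope $O(\sqrt\eps)$. This fact is used in \cite{K1}, \cite{K2} and, as a Lipschitz bound, in \cite[Section 8]{ANRY}. We need it in the following form.

\begin{lemma}\label{lip}
Fix $D>0$. If $\eps$ is small enough, $x\in S^2$, and $|w|\le D\eps$, then
\[
\|x+w\|_K=1+\langle w,x\rangle-u(x)+O(\eps^{3/2}),
\]
where the implied constant depends only on $D$.
\end{lemma}

\begin{proof}
Choose $\xi\in\R^3$ with $\langle\xi,x\rangle=\|x\|_K$ and $\langle\xi,y\rangle\le\|y\|_K$ for all $y$. By \eqref{near}, $|\xi|\le(1-\eps)^{-1}$ and $\|x\|_K\ge(1+\eps)^{-1}$. Hence $\xi=\|x\|_Kx+\eta$, where $\eta\perp x$ and
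\[
|\eta|^2\le(1-\eps)^{-2}-(1+\eps)^{-2}\le9\eps.
\]
For $y\in S^2$ we obtain
\[
\|y\|_K\ge\|x\|_K\langle x,y\rangle+\langle\eta,y-x\rangle\ge\|x\|_K-|x-y|^2-3\sqrt\eps\,|x-y|,
\]
and the same inequality holds with $x$ and $y$ interchanged. Take $y=(x+w)/|x+w|$. Then $|x-y|=O(\eps)$, so
\[
\|y\|_K=\|x\|_K+O(\eps^{3/2})=1-u(x)+O(\eps^{3/2}).
\]
Multiplying by $|x+w|=1+\langle w,x\rangle+O(\eps^2)$ finishes the proof.
\end{proof}

Let $\mathcal Q$ be the space of restrictions of quadratic forms to $S^2$. It is spanned by the spherical harmonics of degrees $0$ and $2$.

\begin{lemma}\label{position}
Suppose that $d(K,B)=1+\eps$ with a small $\eps>0$ and that $B\subset K\subset(1+\eps)B$. Then $\|u-q\|_\infty>\eps/3$ for every $q\in\mathcal Q$.
\end{lemma}

\begin{proof}
Suppose that $\|u-q\|_\infty\le\eps/3$. Then $\|q\|_\infty\le2\eps$, and the ellipsoid $E=\{x:|x|^2-2q(x)\le1\}$ has $\rho_E=1+q+O(\eps^2)$. Therefore $|\rho_K/\rho_E-1|\le\eps/3+O(\eps^2)$, which gives $d(K,B)\le1+2\eps/3+O(\eps^2)<1+\eps$, a contradiction.
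\end{proof}

\section{The body-centered cubic lattice}\label{bcc}

For a lattice $\Lambda\subset\R^3$, let
\[
\lambda(K,\Lambda)=\frac12\min_{z\in\Lambda\setminus\{0\}}\|z\|_K,\qquad
\mu(K,\Lambda)=\max_{x\in\R^3}\min_{z\in\Lambda}\|x-z\|_K
\]
be its packing and covering radii, so that
\[
\gamma^*(K)=\inf_\Lambda\frac{\mu(K,\Lambda)}{\lambda(K,\Lambda)}.
\]
We use the body-centered cubic lattice in the normalization
\[
\Lambda_0=\{z\in2\Z^3:\ z_1\equiv z_2\equiv z_3\!\!\pmod4\}.
\]
It is generated by the vectors $2p$, where $p$ runs over
\[
\Pi=\{(1,1,1),\,(1,-1,-1),\,(-1,1,-1),\,(-1,-1,1)\}.
\]
The vectors $\pm2p$ have length $2\sqrt3$, and all other non-zero vectors of $\Lambda_0$ have length at least $4$.

The Voronoi cell $W$ of $\Lambda_0$ is a truncated octahedron. Its vertex set $V$ consists of the $24$ integer vectors of length $\sqrt5$, i.e., of the permutations of $(0,\pm1,\pm2)$. Modulo $\Lambda_0$, it splits into the six classes $\pm V_1,\pm V_2,\pm V_3$, where
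\begin{gather*}
V_1=\{(1,\pm2,0),(-1,0,\pm2)\},\qquad V_2=\{(0,1,\pm2),(\pm2,-1,0)\},\\
V_3=\{(\pm2,0,1),(0,\pm2,-1)\}.
\end{gather*}
Indeed, the differences within each set lie in $\Lambda_0$. Translations by $\Lambda_0$ preserve the position of the odd coordinate, and they preserve $v_1-v_2$ modulo $4$, which distinguishes $V_1$ from $-V_1$. The other two pairs are obtained by permuting the coordinates cyclically.

The four vectors of each $V_j$ span $\R^3$ and add up to $0$. For every symmetric matrix $M$,
\begin{equation}\label{moments}
\frac14\sum_{p\in\Pi}\langle Mp,p\rangle=\tr M,\qquad
\frac14\sum_{v\in V_j}\langle Mv,v\rangle=2\tr M-M_{jj}.
\end{equation}

Consider the signed measure
\[
\nu=\frac18\sum_{p\in\Pi}(\delta_{\hat p}+\delta_{-\hat p})-\frac1{24}\sum_{v\in V}\delta_{\hat v}
\]
on $S^2$, and put $L(f)=\int f\,d\nu$. For an even function $f$ we have $L(f)=f_\Pi-\frac13(f_{V_1}+f_{V_2}+f_{V_3})$, where
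\[
f_\Pi=\frac14\sum_{p\in\Pi}f(\hat p),\qquad f_{V_j}=\frac14\sum_{v\in V_j}f(\hat v).
\]
It follows from \eqref{moments} that $L$ vanishes on $\mathcal Q$.

\section{Deformations of the lattice}

We now compute the packing and covering radii of a lattice close to $\Lambda_0$. The covering part is a variant of \cite[Lemma 1]{K2}.

\begin{lemma}\label{radii}
Fix $D>0$. Let $K$ satisfy \eqref{near} with $\eps$ small enough, let $M$ be a symmetric matrix with $\|M\|\le D\eps$, and let $\Lambda=(I+M)\Lambda_0$. Put
\[
\alpha_p=\frac{\langle Mp,p\rangle}3-u(\hat p),\qquad\beta_j=\frac{2\tr M-M_{jj}}5-u_{V_j}.
\]
Then, with implied constants depending only on $D$,
\begin{align*}
\lambda(K,\Lambda)&=\sqrt3\,\Bigl(1+\min_{p\in\Pi}\alpha_p\Bigr)+O(\eps^{3/2}),\\
\mu(K,\Lambda)&=\sqrt5\,\Bigl(1+\max_{1\le j\le3}\beta_j\Bigr)+O(\eps^{3/2}).
\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{lip}, $\|(I+M)p\|_K=\sqrt3(1+\alpha_p)+O(\eps^{3/2})$ for $p\in\Pi$. Apart from $\pm(I+M)p$, all non-zero vectors of $\frac12\Lambda$ have $K$-norm at least $2-O(\eps)$. This proves the first formula.

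For the second one, choose $t_j\in\R^3$ so that
\[
\langle t_j,v\rangle=5\bigl(\beta_j+u(\hat v)\bigr)-\langle Mv,v\rangle\qquad\text{for all }v\in V_j.
\]
This is possible because the only linear relation among the vectors of $V_j$ is that their sum is $0$, and the right-hand sides add up to $0$ by \eqref{moments}. We have $|t_j|=O(\eps)$, so Lemma \ref{lip} gives
\begin{equation}\label{holes}
\|(I+M)v+t_j\|_K=\sqrt5\,(1+\beta_j)+O(\eps^{3/2}),\qquad v\in V_j.
\end{equation}

Fix $v\in V_j$ and let $x=(I+M)v+t_j$. The vectors $x-z$, $z\in\Lambda$, are of the form $(I+M)y+t_j$ with $y\in v+\Lambda_0$. Every such $y$ is an integer vector of length at least $\sqrt5$, so either $y\in V_j$ or $|y|\ge\sqrt6$. Together with \eqref{holes}, this shows that $\mu(K,\Lambda)\ge\sqrt5(1+\beta_j)-O(\eps^{3/2})$ for each $j$.

To prove the opposite inequality, let $r$ be the largest of the twelve norms in \eqref{holes}. We claim that $rK+\Lambda=\R^3$. The cells $W+z$, $z\in\Lambda_0$, form a face-to-face tiling. Define a $\Lambda_0$-periodic map $\tau$ on the vertices of this tiling by $\tau=t_j$ on $V_j+\Lambda_0$ and $\tau=-t_j$ on $-V_j+\Lambda_0$. For each face $F$ of the tiling, including the cells, let $c_F$ be the arithmetic mean of the vertices of $F$, and let $\tau(c_F)$ be the mean of the values of $\tau$ at these vertices. Extend $\tau$ affinely to the simplices of the barycentric subdivision with vertices $c_F$. The resulting map $\tau:\R^3\to\R^3$ is continuous and periodic, hence bounded.

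Put $\Phi(x)=(I+M)x+\tau(x)$. By construction, $\Phi(W)$ lies in the convex hull of $\Phi(V)$. Since $K$ is symmetric and convex, $\Phi(W)\subset rK$. Also, $\Phi(x+z)=\Phi(x)+(I+M)z$ for $z\in\Lambda_0$, so $\Phi(\R^3)\subset rK+\Lambda$. Finally, $\Phi$ is onto: for every $y$, the continuous map $x\mapsto(I+M)^{-1}(y-\tau(x))$ has bounded range and therefore has a fixed point by Brouwer's theorem. The claim follows.
\end{proof}

\section{Reduction to a problem on the sphere}

\begin{proposition}\label{formula}
If $K$ satisfies \eqref{near} with $\eps$ small enough, then
\[
\gamma^*(K)=\sqrt{\frac53}\,\Bigl(1+\min_{R\in SO(3)}L(u\circ R)\Bigr)+O(\eps^{3/2}),
\]
with an absolute implied constant.
\end{proposition}

\begin{proof}
We start with the upper bound. Define a symmetric matrix $M$ by
\[
M_{jj}=6u_\Pi-5\bigl(L(u)+u_{V_j}\bigr),\qquad
M_{ik}=\frac38\sum_{q\in\Pi}q_iq_k\,u(\hat q)\quad(i\ne k).
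\]
Then $\|M\|=O(\eps)$ and $\tr M=18u_\Pi-15u_\Pi=3u_\Pi$. Hence $\beta_j=L(u)$ for $j=1,2,3$. For $p,q\in\Pi$, the sum $\sum_{i\ne k}p_ip_kq_iq_k=\langle p,q\rangle^2-3$ equals $6$ if $p=q$ and $-2$ otherwise. Therefore,
\[
\langle Mp,p\rangle=3u_\Pi+\frac38\bigl(8u(\hat p)-8u_\Pi\bigr)=3u(\hat p),
\]
i.e., $\alpha_p=0$ for all $p\in\Pi$. Lemma \ref{radii} now gives
\[
\gamma^*(K)\le\sqrt{5/3}\,\bigl(1+L(u)\bigr)+O(\eps^{3/2}).
\]
The body $R^{-1}K$ has the same constant $\gamma^*$ and the radial function $1+u\circ R$, so $u$ may be replaced by $u\circ R$ here.

For the lower bound, note that $|L(u)|\le2\eps$. By what we have just proved, it is enough to consider lattices with $\mu(K,\Lambda)/\lambda(K,\Lambda)\le\sqrt{5/3}+C\eps$, where $C$ is a large absolute constant. By \eqref{near}, such a lattice satisfies $\mu(B,\Lambda)/\lambda(B,\Lambda)\le\sqrt{5/3}+O(\eps)$. According to Lemma \ref{stable} (see Appendix II), after a dilation it has the form $R(I+M)\Lambda_0$, where $R\in SO(3)$, $M$ is symmetric, and $\|M\|=O(\eps)$. Apply Lemma \ref{radii} to $R^{-1}K$ and $(I+M)\Lambda_0$. By \eqref{moments},
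\[
\max_j\beta_j-\min_p\alpha_p\ge\frac13\sum_{j=1}^3\beta_j-\frac14\sum_{p\in\Pi}\alpha_p=L(u\circ R),
\]
because the terms $\frac13\tr M$ cancel. Thus
\[
\frac{\mu(K,\Lambda)}{\lambda(K,\Lambda)}\ge\sqrt{5/3}\,\bigl(1+L(u\circ R)\bigr)-O(\eps^{3/2}),
\]
as required.
\end{proof}

\section{Averaging over rotations}

Let $\sigma$ be the rotation invariant probability measure on $S^2$; all $L^p$-norms are taken with respect to it. For $t\in(-1,1)$, let $T_tf(x)$ be the mean value of $f$ over the circle $\{y\in S^2:\langle x,y\rangle=t\}$. If $f$ is even, then $T_tf=T_{-t}f$.

We use the following standard facts (see \cite{G} and \cite[Theorem 7.3.3]{Sz}). On the space $\mathcal H_l$ of spherical harmonics of degree $l$, the operator $T_t$ is multiplication by $P_l(t)$, where $P_l$ is the Legendre polynomial, and
\begin{equation}\label{decay}
|P_l(t)|\le C_t(1+l)^{-1/2},\qquad-1<t<1.
\end{equation}
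If $Y_1,\dots,Y_{2l+1}$ is a real orthonormal basis of $\mathcal H_l$, then
\begin{equation}\label{addition}
\sum_{k=1}^{2l+1}Y_k(x)Y_k(y)=(2l+1)P_l(\langle x,y\rangle).
\end{equation}
In particular, $\|Y\|_\infty\le\sqrt{2l+1}\,\|Y\|_{L^2}$ for $Y\in\mathcal H_l$.

Let $p_0=(1,1,1)$ and $v_0=(0,1,2)$. For an even continuous function $f$, let $A_1f(x)$ be the mean value of $L(f\circ R)$ over the rotations with $R\hat p_0=x$, and let $A_2f(x)$ be its mean value over the rotations with $R\hat v_0=x$. To compute these operators, we count scalar products.

The number $|\langle p_0,p\rangle|$, $p\in\Pi$, equals $3$ once and $1$ three times. Each of $|\langle p_0,v\rangle|$, $v\in V$, and $|\langle v_0,p\rangle|$, $p\in\Pi$, equals $3$ in half of the cases and $1$ in the other half. The number $|\langle v_0,v\rangle|$, $v\in V$, takes the values $5,4,3,2,1,0$ with multiplicities $2,6,2,8,4,2$. Hence, with $a=3/\sqrt{15}$ and $b=1/\sqrt{15}$,
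\begin{align}
A_1&=\tfrac14I+\tfrac34T_{1/3}-\tfrac12(T_a+T_b),\label{A1}\\
A_2&=-\tfrac1{12}I+\tfrac12(T_a+T_b)\label{A2}\\
&\qquad-\tfrac1{12}\bigl(3T_{4/5}+T_{3/5}+4T_{2/5}+2T_{1/5}+T_0\bigr).\notag
\end{align}
Both operators annihilate constants, so $\int A_if\,d\sigma=0$. Also, $\|A_if\|_\infty\le2\|f\|_\infty$.

\begin{lemma}\label{invert}
There is $\kappa>0$ such that $\|(A_1-A_2)f\|_{L^2}\ge\kappa\|f\|_{L^2}$ for every even continuous function $f$ orthogonal to $\mathcal Q$.
\end{lemma}

\begin{proof}
For even $l$, the operator $A_1-A_2$ multiplies $\mathcal H_l$ by
\[
\kappa_l=\int P_l(\langle\hat p_0,y\rangle)\,d\nu(y)-\int P_l(\langle\hat v_0,y\rangle)\,d\nu(y).
\]
The symmetry group of the cube preserves $\nu$ and acts transitively on $\Pi\cup(-\Pi)$ and on $V$. Together with \eqref{addition}, this gives
\[
\kappa_l=\iint P_l(\langle x,y\rangle)\,d\nu(x)\,d\nu(y)=\frac1{2l+1}\sum_{k=1}^{2l+1}L(Y_k)^2.
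\]
By Lemma \ref{legendre} (see Appendix I), $L$ does not vanish identically on $\mathcal H_l$ when $l\ge4$ is even, so $\kappa_l>0$ for these $l$. By \eqref{decay}, \eqref{A1}, and \eqref{A2}, $\kappa_l\to\frac14+\frac1{12}$ as $l\to\infty$. We can therefore take $\kappa$ to be the infimum of $\kappa_l$ over all even $l\ge4$.
\end{proof}

\section{A one-sided estimate in the uniform norm}

The identity enters \eqref{A1} and \eqref{A2} with opposite signs. Geometrically, a dent of $K$ can be turned toward a neighbor in the packing, and a bump can be turned toward a deep hole. This allows us to control $|f|$ by a lower bound for $L(f\circ R)$ alone.

\begin{proposition}\label{oneside}
There is an absolute constant $c_0>0$ such that
\[
\min_{R\in SO(3)}L(f\circ R)\le-c_0\|f\|_\infty
\]
for every even continuous function $f$ orthogonal to $\mathcal Q$.
\end{proposition}

\begin{proof}
Denote the minimum by $-G$. Then $A_1f\ge-G$ and $A_2f\ge-G$ on $S^2$. Both functions have mean value $0$, so $G\ge0$ and $\|A_if\|_{L^1}\le2G$. Consequently,
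\[
\|A_if\|_{L^2}^2\le\|A_if\|_{L^1}\|A_if\|_\infty\le4G\|f\|_\infty,
\]
and Lemma \ref{invert} yields
\begin{equation}\label{L2}
\|f\|_{L^2}\le\frac4\kappa\sqrt{G\|f\|_\infty}.
\end{equation}

Let $T$ be the sum of the eight operators $T_t$ with $t=0,\frac15,\frac25,\frac35,\frac45,\frac13,a,b$. It preserves positivity, and $T1=8$. By \eqref{A1} and \eqref{A2}, the inequalities $A_1f\ge-G$ and $A_2f\ge-G$ imply, respectively, that
\[
f\ge-4G-3T|f|\qquad\text{and}\qquad f\le12G+6T|f|.
\]
Thus $|f|\le12G+6T|f|$. Substituting this inequality into itself twice, we get
\begin{equation}\label{iterate}
|f|\le12(1+48+48^2)\,G+216\,T^3|f|.
\end{equation}

The operator $T^3$ maps $L^2$ into $L^\infty$. Indeed, if $g=\sum_lg_l$ with $g_l\in\mathcal H_l$, then \eqref{decay}, \eqref{addition}, and the Cauchy-Schwarz inequality give
\[
\|T^3g\|_\infty\le C\sum_{l\ge0}\frac{\sqrt{2l+1}}{(1+l)^{3/2}}\,\|g_l\|_{L^2}\le C'\|g\|_{L^2}.
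\]
Applying this to $g=|f|$ and using \eqref{L2} and \eqref{iterate}, we obtain
\[
\|f\|_\infty\le C_1G+C_2\sqrt{G\|f\|_\infty}\le\Bigl(C_1+\frac{C_2^2}2\Bigr)G+\frac12\|f\|_\infty
\]
with absolute constants $C_1$, $C_2$. The proposition follows with $c_0=(2C_1+C_2^2)^{-1}$.
\end{proof}

\section{The solution of the packing-covering problem near the ball}

Let $d=d(K,B)=1+\eps$. After a linear transformation, $B\subset K\subset dB$. If $K+X$ is a packing and $rK+X=\R^3$, then $B+X$ is a packing and $rdB+X=\R^3$. By \eqref{ball}, $rd\ge\sqrt{5/3}$. This proves the first inequality of the Theorem, and the second one is immediate from the definitions.

It remains to estimate $\gamma^*(K)$ from above. If $\eps=0$, the estimate is \eqref{ball}, so let $\eps>0$ be small. Write $u=\rho_K-1=q+f$, where $q\in\mathcal Q$ and $f$ is orthogonal to $\mathcal Q$. By Lemma \ref{position}, $\|f\|_\infty>\eps/3$. The space $\mathcal Q$ is rotation invariant and $L$ vanishes on it, so Proposition \ref{oneside} gives
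\[
\min_{R\in SO(3)}L(u\circ R)=\min_{R\in SO(3)}L(f\circ R)\le-\frac{c_0}3\,\eps.
\]
By Proposition \ref{formula},
\[
\gamma^*(K)\le\sqrt{\frac53}\,\Bigl(1-\frac{c_0}3\,\eps+C\eps^{3/2}\Bigr)\le\sqrt{\frac53}\,\Bigl(1-\frac{c_0}6\,\eps\Bigr),
\]
provided that $\eps\le\delta$ and $\delta$ is small enough. This proves the Theorem with $c=c_0/6$. \qed

\section{Appendix I. Non-vanishing of the multipliers}

The idea of using divisibility by powers of $2$ to show that a combination of Legendre values is not zero comes from \cite{K1}, \cite{K2}.

\begin{lemma}\label{legendre}
For every even $l\ge4$, the spherical harmonic $Y(x)=P_l(x_3)$ satisfies $L(Y)\ne0$.
\end{lemma}

\begin{proof}
The third coordinates of the vectors in $V$ have absolute values $0,1,2$, each with the same frequency. Hence
\begin{equation}\label{LY}
3L(Y)=3P_l\bigl(\tfrac1{\sqrt3}\bigr)-P_l\bigl(\tfrac1{\sqrt5}\bigr)-P_l\bigl(\tfrac2{\sqrt5}\bigr)-P_l(0).
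\end{equation}
Write $l=2m$. Expanding Laplace's integral
\[
P_l(t)=\frac1\pi\int_0^\pi\bigl(t+i\sqrt{1-t^2}\cos\varphi\bigr)^l\,d\varphi,
\]
we get
\begin{equation}\label{expansion}
P_{2m}(t)=\sum_{j+k=m}N_j\,t^{2j}\Bigl(\frac{t^2-1}4\Bigr)^k,\qquad N_j=\frac{(2m)!}{(2j)!\,k!\,k!}\in\Z.
\end{equation}
In particular, all terms in \eqref{LY} are rational.

Let $\omega(x)$ be the exponent of $2$ in a rational number $x$, and let $s(n)$ be the sum of the binary digits of $n$. We have $\omega(n!)=n-s(n)$, $s(m)\le s(j)+s(k)$, and $s(j)\le j$. Therefore,
\[
\omega(N_j)=s(j)+2s(k)-s(m)\ge s(m)-j,\qquad\omega(N_0)=s(m).
\]
Put $e=s(m)-2m$. Since $m\ge2$, we have $e+2\le s(m)-m\le0$. We now examine the terms of \eqref{expansion} at the four points appearing in \eqref{LY}.

For $t^2=\frac13$, the terms are $N_j3^{-j}(-\frac16)^k$, and they satisfy
\[
\omega\ge s(m)-j-k=s(m)-m\ge e+2.
\]
For $t^2=\frac15$, the terms are $N_j5^{-j}(-\frac15)^k$, and they satisfy $\omega\ge0\ge e+2$. For $t^2=\frac45$, the terms are $N_j(\frac45)^j(-\frac1{20})^k$, and those with $j\ge1$ satisfy
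\[
\omega\ge s(m)+j-2k=e+3j\ge e+3.
\]
What is left is the term with $j=0$ for $t^2=\frac45$, together with $P_l(0)$. Their sum is
\[
N_0\Bigl(-\frac1{20}\Bigr)^m+N_0\Bigl(-\frac14\Bigr)^m=N_0\Bigl(-\frac1{20}\Bigr)^m(1+5^m).
\]
Since $1+5^m\equiv2\pmod4$, this number has $\omega=e+1$. All other contributions to \eqref{LY} have $\omega\ge e+2$, so they cannot cancel it.
\end{proof}

\section{Appendix II. Almost optimal lattices for the ball}

The next lemma is used only for the lower bound in Proposition \ref{formula}. Its proof is the classical comparison of the circumradius of a Delone simplex with its moment of inertia; see \cite{SV} for this method.

\begin{lemma}\label{stable}
Let $\Lambda\subset\R^3$ be a lattice with $\lambda(B,\Lambda)=\sqrt3$ and $\mu(B,\Lambda)^2\le5+\eta$, where $\eta>0$ is small. Then $\Lambda=R(I+M)\Lambda_0$ with $R\in SO(3)$ and a symmetric matrix $M$ such that $\|M\|=O(\eta)$.
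\end{lemma}

\begin{proof}
By Selling's reduction (see \cite{CS}), $\Lambda$ is generated by four vectors $b_0,b_1,b_2,b_3$ with sum $0$ such that $c_{ij}=-\langle b_i,b_j\rangle\ge0$ for all $i\ne j$. For $z=\sum_im_ib_i$ we have $|z|^2=\sum_{i<j}c_{ij}(m_i-m_j)^2$. The expression
\[
\sum_{i<j}c_{ij}(m_i-m_j)(m_i-m_j-1)
\]
differs from $|z|^2$ by a linear function of $z$, so it equals $|z-y|^2-|y|^2$ for some $y\in\R^3$. It is non-negative on $\Lambda$, whence $|y|\le\mu(B,\Lambda)$. It vanishes at the four points
\[
z_0=0,\quad z_1=b_0,\quad z_2=b_0+b_1,\quad z_3=b_0+b_1+b_2.
\]
Consequently,
\[
5+\eta\ge|y|^2=\frac14\sum_i|z_i-y|^2\ge\frac1{16}\sum_{i<j}|z_i-z_j|^2.
\]

Put $S=\sum_i|b_i|^2$ and $w_k=|b_0+b_k|^2$ for $k=1,2,3$. Then $w_1+w_2+w_3=S$, and the last sum above equals $S+w_1+w_3=2S-w_2$. Renumbering $b_1,b_2,b_3$, we conclude that
\[
2S-w_k\le80+16\eta,\qquad k=1,2,3.
\]
Adding these inequalities gives $S\le48+O(\eta)$. On the other hand, $|b_i|^2\ge12$ for each $i$. Hence $|b_i|^2=12+O(\eta)$ and $w_k\ge16-O(\eta)$. Since the $w_k$ add up to $S$, we have $w_k=16+O(\eta)$, and so $\langle b_i,b_j\rangle=-4+O(\eta)$ for all $i\ne j$.

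Thus the Gram matrix of $b_0,\dots,b_3$ is within $O(\eta)$ of that of the four vectors $2p$, $p\in\Pi$. The linear map $U$ that takes the latter vectors to the former satisfies $U\Lambda_0=\Lambda$ and $U^{\mathsf T}U=I+O(\eta)$. Replacing $U$ by $-U$ if necessary, we may assume that $\det U>0$. Its polar decomposition $U=R(I+M)$ then has the required properties.
\end{proof}

\begin{thebibliography}{ANRY}

\bibitem[ANRY]{ANRY} M. A. Alfonseca, F. Nazarov, D. Ryabogin, and V. Yaskin, \emph{A solution to the fifth and the eighth Busemann-Petty problems in a small neighborhood of the Euclidean ball}, arXiv:2101.08384.

\bibitem[B]{B} K. B\"or\"oczky, \emph{Closest packing and loosest covering of the space with balls}, Studia Sci. Math. Hungar. \textbf{21} (1986), 79--89.

\bibitem[CS]{CS} J. H. Conway and N. J. A. Sloane, \emph{Low-dimensional lattices. VI. Voronoi reduction of three-dimensional lattices}, Proc. Roy. Soc. London Ser. A \textbf{436} (1992), 55--68.

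\bibitem[G]{G} H. Groemer, \emph{Geometric Applications of Fourier Series and Spherical Harmonics}, Cambridge University Press, 1996.

\bibitem[K1]{K1} Y. Kallus, \emph{The 3-ball is a local pessimum for packing}, Adv. Math. \textbf{264} (2014), 355--370.

\bibitem[K2]{K2} Y. Kallus, \emph{When is the ball a local pessimum for covering?}, Discrete Comput. Geom. \textbf{54} (2015), 232--245.

\bibitem[LZ]{LZ} Y. Li and C. Zong, \emph{The simultaneous lattice packing-covering constant of octahedra}, arXiv:2310.18643.

\bibitem[R]{R} C. A. Rogers, \emph{A note on coverings and packings}, J. London Math. Soc. \textbf{25} (1950), 327--331.

\bibitem[SV]{SV} A. Sch\"urmann and F. Vallentin, \emph{Computational approaches to lattice packing and covering problems}, Discrete Comput. Geom. \textbf{35} (2006), 73--116.

\bibitem[Sz]{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

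\bibitem[Z1]{Z1} C. Zong, \emph{From deep holes to free planes}, Bull. Amer. Math. Soc. \textbf{39} (2002), 533--555.

\bibitem[Z2]{Z2} C. Zong, \emph{Simultaneous packing and covering in three-dimensional Euclidean space}, J. London Math. Soc. \textbf{67} (2003), 29--40.

\bibitem[Z3]{Z3} C. Zong, \emph{Simultaneous packing and covering in the Euclidean plane II}, arXiv:0706.1808.

\end{thebibliography}

\end{document}
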